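\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}
\title{A short proof of the inducibility gap for trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chan, Kr\'al', Mohar and Wood answered a question of Bubeck and Linial by showing that
all trees other than paths and stars have inducibility at most $1-10^{-35}$.
We give a short self-contained proof of their theorem, and improve the bound to $1-1/245$.
The proof combines two counting inequalities, one valid for all trees except paths and the other for all trees except stars.
\end{abstract}

\section{Introduction}

The local profile of a large combinatorial object records how often each small object appears in it.
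Describing the possible profiles is a central task of extremal combinatorics,
and the work of Razborov~\cite{Raz08} and Reiher~\cite{Rei16} on clique densities shows how hard it can be even for two coordinates.
The maximum of a single coordinate is the inducibility, first studied for graphs by Pippenger and Golumbic~\cite{PipG75}.
This paper deals with its analogue for trees, which is due to Bubeck and Linial~\cite{BubL16}.

We follow the notation of~\cite{ChaKMW}.
Write $|T|$ for the number of vertices of a tree $T$, and $Z_k(T)$ for the number of its subtrees with $k$ vertices.
Let $S$ be a $k$-vertex tree and suppose that $|T|\ge k$.
The subtrees of $T$ isomorphic to $S$ are the \emph{embeddings} of $S$,
and the \emph{density} $d(S,T)$ is their proportion among all $k$-vertex subtrees of $T$.
The \emph{inducibility} of $S$ is
\[\limsup_{n\to\infty}\ \max_{|T|=n}\ d(S,T).\]

Taking $T$ to be a path or a star shows that paths and stars have inducibility~$1$.
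Bubeck and Linial~\cite{BubL16} showed that the inducibility of any other tree is smaller than $1$,
with a gap that depends on the size of the tree.
Their Problem~4 includes the following question.
\begin{itemize}
\item Can this gap be bounded from below by a positive absolute constant?
\end{itemize}
Chan, Kr\'al', Mohar and Wood~\cite[Theorem~12]{ChaKMW} proved that it can, with the constant $10^{-35}$,
and we know of no other proof.
They distinguish trees with three large branches at a suitable vertex, trees with forks, several kinds of caterpillars, and small trees,
and they design separate discharging rules for each class.

We prove their theorem with the constant $1/245$ (Theorem~\ref{thm:main} in Section~\ref{sec:main}).
Our argument does not classify the trees $S$.
Instead, it bounds the ratio $Z_{k-2}(T)/Z_k(T)$ from both sides.
Suppose that $T$ is large and $d(S,T)$ is close to $1$.
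In Section~\ref{sec:paths} we show that the ratio is close to $0$ unless $S$ is a path,
and in Section~\ref{sec:stars} we show that it is bounded away from $0$ unless $S$ is a star.
The only results used without proof are K\H onig's matching theorem and the Cauchy--Schwarz inequality.

Three ideas are taken from~\cite{ChaKMW}:
reducing an embedding to a \emph{stub} by deleting leaves selected by a depth-first search,
putting the deleted leaves back unevenly,
and growing a subtree along a fixed path when there is no other room.
The main differences are that we select the leaves using a root of $T$ rather than the structure of $S$,
and that we never need to know which of two modifications of a stub changes the isomorphism type.
Our way of attaching a path to $T$ is a variant of the gluing in~\cite{BubL16}.

Further results on local profiles of trees were obtained by Bubeck, Edwards, Mania and Supko~\cite{BubEMS16} and
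by Czabarka, Sz\'ekely and Wagner~\cite{CzaSW17}.
The paper~\cite{ChaKMW} also constructs infinitely many trees with inducibility bounded away from $0$ and a universal sequence of trees.
These constructions are independent of the upper bound, and we do not revisit them.

\section{Preliminaries}

We identify a subtree with its vertex set, and write $H+x$ and $H-x$ for adding and deleting a vertex.
In a rooted tree, each vertex counts as its own descendant.
Every rooted tree is equipped with a fixed \emph{depth-first order}:
a linear order of the vertices in which the descendants of each vertex $v$ form an interval starting at $v$.
The words \emph{before}, \emph{after} and \emph{last} refer to this order.
The \emph{top} of a subtree is its vertex nearest to the root.
Note that the last vertex of a subtree has no child in that subtree.

We distinguish trees in two ways. The first is to count leaves:
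attaching a new vertex to a tree with at least two vertices preserves the number of leaves if the new vertex is attached to a leaf,
and increases it by one otherwise.
The second is to compare distances, as in the next two propositions.

\begin{proposition}
\label{prop:swap}
Let $H$ be a subtree of a tree, and let $x,x',y,y'$ be distinct vertices outside $H$, each with a neighbor in $H$.
If the trees $H+x+y$, $H+x'+y'$, $H+x+x'$ and $H+y+y'$ are all isomorphic, then
\[\{\dist(x,y),\dist(x',y')\}=\{\dist(x,x'),\dist(y,y')\}\]
as multisets.
\end{proposition}

\begin{proof}
List the distances between all pairs of vertices in the first tree and all pairs in the second tree,
and make another such list for the third and fourth trees.
The two lists are equal as multisets.
A pair inside $H$ contributes twice to each list, and a pair with exactly one vertex in $H$ contributes once to each.
Cancelling these entries leaves the stated equality.
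\end{proof}

The second proposition is a form of the standard calculation of how the Wiener index changes
when a vertex is moved between two pendant paths; see, for example, \cite[Section~2]{PanP}.

\begin{proposition}
\label{prop:slide}
Let $G$ be a subtree of a tree, and let $uu'$ and $vv'$ be disjoint edges with no end in $G$ such that $u$ and $v$ have neighbors in $G$.
If the trees $G+u+u'$, $G+u+v$ and $G+v+v'$ are all isomorphic, then they are paths.
\end{proposition}

\begin{proof}
Let $W(\cdot)$ be the Wiener index, that is, the sum of the distances over all unordered pairs of vertices,
and let $\sigma(z)=\sum_{g\in G}\dist(z,g)$.
Since $\sigma(u')=\sigma(u)+|G|$ and $\sigma(v')=\sigma(v)+|G|$, we have
\begin{align*}
W(G+u+u')&=W(G)+2\sigma(u)+|G|+1,\\
W(G+v+v')&=W(G)+2\sigma(v)+|G|+1,\\
W(G+u+v)&=W(G)+\sigma(u)+\sigma(v)+\dist(u,v).
\end{align*}
The third quantity equals the average of the first two, so $\dist(u,v)=|G|+1$.
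As $G+u+v$ has only $|G|+2$ vertices, it is a path.
\end{proof}

\section{Inducibility of trees other than paths}
\label{sec:paths}

In this section, we assign to each $(k-2)$-vertex subtree a $k$-vertex subtree that is not isomorphic to $S$,
using no subtree more than six times.
The idea is to slide the subtree towards the root, which is possible once the host tree has been slightly extended.

\begin{theorem}
\label{thm:paths}
Let $S$ be a $k$-vertex tree $(k\ge 5)$ that is not a path.
If $T$ is a tree with $n\ge k$ vertices, then
\[\frac{Z_{k-2}(T)}{Z_k(T)}\le 6\left(1-d(S,T)+\frac{k2^k}{n}\right).\]
\end{theorem}

\begin{proof}
By averaging, some vertex $\rho$ of $T$ lies in at most $kZ_k(T)/n$ subtrees with $k$ vertices.
Obtain $T^+$ by attaching a path with four new vertices at $\rho$, and root $T^+$ at the far end of this path.
A $k$-vertex subtree of $T^+$ that is not contained in $T$ is determined by its intersection with $T$,
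and this intersection is one of the $2^k$ subsets of some $k$-vertex subtree of $T$ containing $\rho$.
Hence, the number $N$ of $k$-vertex subtrees of $T^+$ that are not isomorphic to $S$ satisfies
\[N\le\left(1-d(S,T)+k2^k/n\right)Z_k(T),\]
and it is enough to show that $Z_{k-2}(T)\le 6N$.

For a subtree $H$ of $T^+$, let $H^{\uparrow}$ be obtained from $H$ by adding the parent of its top.
Consider a $(k-2)$-vertex subtree $H$ for which $H^{\uparrow\uparrow}$ is defined, and let $w$ be its last vertex.
Call $H$ \emph{tight} if
\begin{itemize}
\item[(a)] $H^{\uparrow\uparrow}$ is isomorphic to $S$, and
\item[(b)] no vertex of $H-w$ has a child in $T^+$ that comes after $w$,
\end{itemize}
and call $H$ \emph{loose} otherwise.

\textbf{There are at most $2N$ loose subtrees.}
At most $N$ subtrees violate (a), because $H^{\uparrow\uparrow}$ determines $H$.
Suppose that $H$ satisfies (a), and that a vertex $v$ of $H-w$ has a child $g$ after $w$.
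Since $w$ lies between $v$ and $g$ in the order, it is a proper descendant of $v$.
Thus $v$ is not a leaf of $H^\uparrow$, whereas the top of $H^\uparrow$ is.
So $H^\uparrow+g$ has more leaves than $H^{\uparrow\uparrow}$ and is not isomorphic to $S$.
We recover $H$ from $H^\uparrow+g$ by deleting the top and the last vertex, so there are at most $N$ subtrees of this kind as well.

\textbf{Sliding.}
For a tight subtree $H$ with last vertex $w$, let $f(H)=(H-w)^\uparrow$.
The map $f$ is injective: $f(H)$ determines $H-w$, and by (b), $w$ is the last vertex of $T^+$ whose parent is in $H-w$.
We claim that every $(k-2)$-vertex subtree $H$ of $T$ becomes loose after zero, one or two applications of $f$.
(The four new vertices ensure that all the trees involved exist.)
Since $f$ is injective, the claim gives $Z_{k-2}(T)\le 3\cdot 2N$, as required.

Suppose that $H$, $f(H)$ and $f(f(H))$ are all tight.
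Let $R=H^{\uparrow\uparrow}$, let $w$ and $w'$ be the last and the second-last vertex of $H$,
and let $r$ and $r'$ be the parent and the grandparent of the top of $R$.
By (a), each of the trees
\[R,\qquad R-w+r,\qquad R-w-w'+r+r'\]
is isomorphic to $S$.
The first two have the same number of leaves, and $r$ is attached to a leaf of $R-w$.
So the parent $p$ of $w$ is also a leaf of $R-w$.
As $p$ is not the top of $R$, it has no child in $R-w$.
However, $w'$ lies in the interval from $p$ to $w$ and so is a descendant of $p$. Hence $w'=p$.
Proposition~\ref{prop:slide}, applied to $G=R-w-w'$ and the edges $w'w$ and $rr'$, now shows that $S$ is a path.
This contradiction proves the claim.
\end{proof}

\section{Inducibility of trees other than stars}
\label{sec:stars}

We next delete two leaves from different parts of each embedding of $S$.
If both leaves can be put back in many ways,
then Proposition~\ref{prop:swap} yields many subtrees that are not isomorphic to $S$.

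\begin{theorem}
\label{thm:stars}
Let $S$ be a $k$-vertex tree $(k\ge 5)$ that is not a star.
If $T$ is a tree with at least $k$ vertices, then
\[d(S,T)^2\le 81\bigl(1-d(S,T)\bigr)+27\,\frac{Z_{k-2}(T)}{Z_k(T)}.\]
\end{theorem}

\begin{proof}
Root $T$ arbitrarily. Let $M$ be the number of embeddings of $S$ in $T$, and let $N=Z_k(T)-M$.

\textbf{Stubs.}
Consider an embedding $R$ of $S$.
Let $t$ be its top, $s$ the last child of $t$ in $R$, and $x$ the last vertex of $R$; note that $x$ is a descendant of $s$.
We define the \emph{type} of $R$ and a second vertex $y$ as follows.
\begin{itemize}
\item Type 1: $s$ is the only child of $t$ in $R$. Let $y=t$.
\item Type 2: $t$ has another child in $R$, and $x\ne s$. Let $y$ be the last vertex of $R$ before $s$.
\item Type 3: $t$ has another child in $R$, and $x=s$. Let $y$ be the last vertex of $R$ at distance at least two from $t$.
      It exists because $S$ is not a star.
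\end{itemize}
In types 2 and 3, the vertex $y$ is different from $t$ and has no child in $R$.
So $x$ and $y$ are always distinct leaves of $R$, and $H=R-x-y$ is a subtree.
The \emph{stub} of $R$ is the subtree $H$ together with the type of $R$.
There are at most $3Z_{k-2}(T)$ stubs.

Fix a stub with subtree $H$.
The pairs $xy$ arising from the embeddings with this stub are the edges of a bipartite graph,
whose parts are the set $A$ of all the vertices $x$ that occur and the set $B$ of all the vertices $y$ that occur.
Every vertex of $A$ comes after all vertices of $H$. Moreover, the following holds.
\begin{itemize}
\item In type 1, $B$ consists only of the parent of the top of $H$.
\item In type 2, $t$ is the top of $H$ and $s$ is its last child in $H$.
      The vertices of $A$ are proper descendants of $s$, and those of $B$ come before $s$.
\item In type 3, $t$ is the top of $H$.
      The vertices of $A$ are children of $t$, and those of $B$ are at distance at least two from $t$.
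\end{itemize}
In particular, $A$ and $B$ are disjoint.
Let $m$ be the number of edges of the bipartite graph, let $\mu$ be the size of its largest matching, and let $\Delta=\max\{|A|,|B|\}$.
By K\H onig's theorem, some $\mu$ vertices meet all the edges. Hence
\begin{equation}
\Delta\le m\le\mu\Delta.\label{eq:konig}
\end{equation}

\textbf{Extensions.}
An \emph{extension} of the stub is a $k$-vertex subtree obtained by adding to $H$ either two vertices of $A$ or two vertices of $B$.
The stub has at least $\binom{\Delta}{2}$ extensions.

We claim that at least $\binom{\mu}{2}$ extensions are not isomorphic to $S$.
In type 1 we have $\mu=1$, and there is nothing to prove.
In the other types, take two edges $xy$ and $x'y'$ of a fixed matching of size $\mu$, where $x,x'\in A$.
In type 2, every path from $A$ to $B$ uses the edge $st$, so
\begin{align*}
\dist(x,x')+\dist(y,y')&\le\dist(x,s)+\dist(x',s)+\dist(y,t)+\dist(y',t)\\
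&<\dist(x,y)+\dist(x',y').
\end{align*}
In type 3, $\dist(x,x')=2$, while $\dist(x,y)$ and $\dist(x',y')$ are at least $3$.
Since $H+x+y$ and $H+x'+y'$ are embeddings of $S$,
Proposition~\ref{prop:swap} shows in both cases that $H+x+x'$ or $H+y+y'$ is not isomorphic to $S$.
Different pairs of edges of the matching give different extensions, and the claim follows.

A stub can be read off from an extension $E$, given its type and the part used.
If two vertices of $A$ were added, they are the last two vertices of $E$.
If two vertices of $B$ were added, they are the last two vertices of $E$ before the last child of its top (type 2),
or the last two vertices of $E$ at distance at least two from its top (type 3).
In addition, an extension using $A$ distinguishes between types 2 and 3, as its last vertex is a child of its top only in type 3.
So each $k$-vertex subtree is an extension of at most one stub of type 1 and of at most three stubs of types 2 and 3 together.
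Summing over all stubs, and recalling that $\mu=1$ in type 1, we obtain
\[\sum\binom{\Delta}{2}\le 4Z_k(T)\qquad\text{and}\qquad\sum\binom{\mu}{2}\le 3N.\]

\textbf{Conclusion.}
We have $\sum m=M\le Z_k(T)$. Also, $\Delta^2\le 2\binom{\Delta}{2}+m$ by \eqref{eq:konig},
and $\mu^2\le 3\binom{\mu}{2}+1$ since $(\mu-1)(\mu-2)\ge 0$. Therefore
\[\sum\Delta^2\le 9Z_k(T)\qquad\text{and}\qquad\sum\mu^2\le 9N+3Z_{k-2}(T).\]
By \eqref{eq:konig} and the Cauchy--Schwarz inequality,
\[M^2\le\Bigl(\sum\mu\Delta\Bigr)^2\le 9Z_k(T)\bigl(9N+3Z_{k-2}(T)\bigr).\]
Dividing by $Z_k(T)^2$ completes the proof.
\end{proof}

\section{Inducibility bounded away from 1}
\label{sec:main}

It remains to eliminate the ratio $Z_{k-2}(T)/Z_k(T)$ from the two inequalities.

\begin{theorem}
\label{thm:main}
Let $S$ be a $k$-vertex tree that is neither a path nor a star.
If $T$ is a tree with $n\ge k$ vertices, then
\[d(S,T)\le 1-\frac{1}{245}+\frac{k2^k}{n}.\]
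In particular, $S$ has inducibility at most $1-1/245$.
\end{theorem}

\begin{proof}
Every tree with at most four vertices is a path or a star, so $k\ge 5$.
Let $\varepsilon=1-d(S,T)$. Theorems~\ref{thm:paths} and~\ref{thm:stars} give
\[1-2\varepsilon\le(1-\varepsilon)^2\le 81\varepsilon+27\cdot 6\left(\varepsilon+\frac{k2^k}{n}\right).\]
Hence $245\varepsilon\ge 1-162\,k2^k/n$, which implies the bound on $d(S,T)$.
Letting $n$ tend to infinity gives the bound on the inducibility.
\end{proof}

We do not expect the constant $1/245$ to be optimal, but it cannot be replaced by anything larger than $71/251$.
Indeed, by the counts in~\cite{BubL16}, the $5$-vertex tree that is neither a path nor a star has limit density $180/251$
in long caterpillars whose internal vertices all have degree seven.

\end{document}
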